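\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\mthree}{{\mathbb M}^{3{\times}3}}
\newcommand{\msym}{{\mathbb M}^{2{\times}2}_{sym}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\bigskip\noindent{\em #1}\par\nopagebreak\smallskip\noindent\ignorespaces}

\title{Convergence of equilibria of thin elastic ribbons}
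\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study equilibria, stable or not, of a three-dimensional nonlinearly elastic ribbon of width $h$ and thickness $\delta\ll h$ in the bending regime, as $h\to0$ and $h^2/\delta\to\lambda$. For $\lambda=0$ they converge to equilibria of a constrained Kirchhoff rod, whatever the size of the load. For $0<\lambda<\infty$ they converge to equilibria of the non-quadratic model of Audoly and Neukirch, provided the moments lie in an explicit range. We show by examples that such a restriction is necessary, and that for $\lambda=\infty$ convergence to equilibria of the corrected Sadowsky functional fails under arbitrarily small loads. The proof combines the compactness of the bending moments, used by Mora and M\"uller for beams, with a blow-up at the scale of the width and a Liouville theorem for the von K\'arm\'an equations on a strip.
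\end{abstract}

\maketitle

\section{Introduction and main results}

Mora and M\"uller \cite{MM08} proved that equilibria of a thin beam, whose cross-section shrinks without changing shape, converge to equilibria of Kirchhoff's rod theory. This paper addresses the corresponding problem for ribbons, whose cross-section degenerates to a segment.

Let $I:=(-\frac12,\frac12)$. The ribbon occupies the set $(0,L){\times}hI{\times}\delta I$, where $h\to0$ along a sequence and $\delta=\delta_h$ satisfies
$$
\eps:=\frac{\delta}{h}\to0,\qquad \lambda_h:=\frac{h^2}{\delta}\to\lambda\in[0,\infty].
$$
On the stored-energy density $W:\mthree\to[0,\infty)$ we make the following assumptions:
\begin{itemize}
\item[(h1)] $W(RF)=W(F)$ for all $R\in SO(3)$, $F\in\mthree$;
\item[(h2)] $W(Id)=0$ and $W(F)\ge c\dist^2(F,SO(3))$ with $c>0$;
\item[(h3)] $W$ is $C^2$ near $SO(3)$;
\item[(h4)] $W$ is $C^1$ and $|DW(F)|\le C(1+|F|)$.
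\end{itemize}
No convexity or material symmetry is required. We rescale to $\Omega:=(0,L){\times}S$, with $S:=I{\times}I$, and consider for $g\in L^2((0,L);\R^3)$ the functional
$$
J^h(y):=\int_\Omega\big(W(\nabla_hy)-\delta^2g(x_1)\cdot y\big)\,dx,
\qquad
\nabla_hy:=\big(\partial_1y\,|\,\tfrac1h\partial_2y\,|\,\tfrac1\delta\partial_3y\big).
$$
We call $y^h\in W^{1,2}(\Omega;\R^3)$ an {\em equilibrium} if
\begin{equation}\label{EL}
\int_\Omega\big(DW(\nabla_hy^h):\nabla_h\psi-\delta^2g\cdot\psi\big)\,dx=0
\end{equation}
for all $\psi\in W^{1,2}(\Omega;\R^3)$ vanishing at $x_1=0$ and $x_1=L$. Thus the ends may be clamped, loaded, or glued together as in a M\"obius band. The end $x_1=L$ is {\em free} if \eqref{EL} holds without the condition on $\psi$ at that end. Writing $\bar u(x_1):=\int_Su\,dx_2dx_3$, we define the resultant force and moment by
$$
n^h:=\frac1{\delta^2}\int_SDW(\nabla_hy^h)e_1\,dx_2dx_3,\qquad
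m^h:=\frac1{\delta^2}\int_S(y^h-\bar y^h)\times DW(\nabla_hy^h)e_1\,dx_2dx_3 .
$$
For an equilibrium these functions are continuous on $[0,L]$ (see \eqref{balh}).

The available derivations of large-deflection ribbon theories are variational or formal. For $\lambda=0$, Freddi, Mora, and Paroni \cite{FMP} obtained a constrained Kirchhoff rod as the $\Gamma$-limit of $J^h/\delta^2$. If one lets first $\delta\to0$ and then $h\to0$, one finds the corrected Sadowsky functional \cite{FJM02,FHMP}. For $0<\lambda<\infty$, Audoly and Neukirch \cite{AN} deduced from plate theory, by an asymptotic analysis, a model in which the stretching of the mid-surface makes the constitutive law nonlinear. The passage from three dimensions beyond the case $\lambda=0$ is raised as an open problem in \cite{MaMo,Sh}. Convergence of equilibria is known for beams \cite{MMS,MM08,DM,Pa} and for von K\'arm\'an plates \cite{MP}. To our knowledge it has not been proved for ribbons for any value of $\lambda$.

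The limiting configurations form the class
\begin{multline*}
\mathcal A:=\big\{(y,R)\in W^{2,2}((0,L);\R^3){\times}W^{1,2}((0,L);SO(3)):\\
R=(d_1|d_2|d_3),\ \ y'=d_1,\ \ d_1'\cdot d_2=0\big\}.
\end{multline*}
Their curvature and twist are collected in $a=(\kappa,\tau):=(d_1'\cdot d_3,\,d_2'\cdot d_3)$. We identify $\R^2$ and $\msym$ with subspaces of $\R^3$ and $\mthree$ by adding zeros. Let $\LL:=D^2W(Id)$ and $Q_3(F):=\LL F:F$, and for $M\in\msym$ let
$$
Q_2(M)=\LL_2M:M:=\min_{c\in\R^3}Q_3(M+c\otimes e_3).
$$
The axial Young modulus is $Y:=\min\{Q_2(M):M_{11}=1\}$. We denote by $\GG q$ the solution $p\in W^{2,2}_0(I)$ of $p''''=q$. For $\lambda<\infty$ we set
\begin{equation}\label{f}
f_\lambda(a):=\min\int_I\Big(\frac1{24}Q_2(M)+\frac{\lambda^2Y}2\,\det M\;\GG(\det M)\Big)dx_2,
\end{equation}
where the minimum is over all $M\in L^2(I;\msym)$ with $Me_1\equiv a$, and
$$
J_\lambda(y,R):=\int_0^L\big(f_\lambda(a)-g\cdot y\big)\,dx_1,\qquad (y,R)\in\mathcal A .
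$$
The equilibrium equations of $J_\lambda$ (see Lemma~\ref{lm:EL}) consist of the balance laws
\begin{equation}\label{bal}
n'+g=0,\qquad m'+d_1\times n=0,
\end{equation}
and of the constitutive law
\begin{equation}\label{law}
\mu=\nabla f_\lambda(a),\qquad\text{where }\ \mu:=(-m\cdot d_2,\ m\cdot d_1).
\end{equation}

The quadratic form $f_0$ is the density of \cite{FMP}. For an isotropic material with Poisson ratio $\nu$ one finds the density of \cite{AN}:
\begin{equation}\label{AN}
f_\lambda(\kappa,\tau)=\frac{Y\kappa^2}{24}+\frac{Y\tau^2}{12(1+\nu)}
+\frac{Y\lambda^2}2(\nu\kappa^2+\tau^2)^2\int_Ip\,dx_2 ,
\end{equation}
where $p\in W^{2,2}_0(I)$ solves $p''''+12(1-\nu^2)\lambda^2\kappa^2p=1$. For $\kappa=0$ the integral equals $1/720$.

In Section~\ref{sec:pre} we define, through an explicit inequality, an open set of moments $\MM_\lambda\subset\R^2$. It satisfies
\begin{equation}\label{ball}
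\MM_\lambda\supset\{\mu\in\R^2:\ \lambda|\mu|<c_0\}
\end{equation}
with $c_0>0$ depending only on $\LL$. In particular $\MM_0=\R^2$. For isotropic materials with $\nu\ge0$ one can take $c_0=\sqrt2\,Y/3$. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume (h1)--(h4) and $\lambda<\infty$. Let $(y^h)$ be equilibria with bounded mean values and with
\begin{equation}\label{energy}
\int_\Omega W(\nabla_hy^h)\,dx\le C\delta^2 .
\end{equation}
Then, along a subsequence, there is $(y,R)\in\mathcal A$ such that
\begin{equation}\label{conv}
y^h\to y\ \text{ in }W^{1,2}(\Omega;\R^3),\qquad \nabla_hy^h\to R\ \text{ in }L^2(\Omega;\mthree).
\end{equation}
Suppose that the end $x_1=L$ is free, or that the curve $y$ is not a straight segment, or that $n^h(0)$ and $m^h(0)$ are bounded. Then, along a further subsequence, $(n^h,m^h)$ converges uniformly to a solution $(n,m)$ of \eqref{bal}, and:
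\begin{itemize}
\item[(i)] the law \eqref{law} holds at a.e.\ point where $\mu\in\MM_\lambda$, hence a.e.\ in $(0,L)$ if $\lambda=0$;
\item[(ii)] if the stresses $\delta^{-1}DW(\nabla_hy^h)$ are relatively compact in $L^1(\Omega;\mthree)$, then \eqref{law} holds a.e.\ in $(0,L)$, with no restriction on $\mu$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
In Theorem~\ref{thm:main}, let $y^h(0,x_2,x_3)=(0,hx_2,\delta x_3)$, let the end $x_1=L$ be free, and let $\lambda L\|g\|_{L^1}<c_0$. Then $(y,R)$ is a stationary point of $J_\lambda$ on $\mathcal A$ under the conditions $y(0)=0$, $R(0)=Id$.
\end{corollary}

The second theorem shows that the restrictions on $\mu$ and $\lambda$ cannot be dropped. Densities satisfying its hypotheses exist for every isotropic $\LL$ (see Lemma~\ref{lm:qc}).

\begin{theorem}\label{thm:ex}
Let $W$ be isotropic and quasiconvex and satisfy (h1)--(h4), and let $g=0$. In both of the following cases there are equilibria satisfying \eqref{energy} and, along a subsequence, \eqref{conv}, with $n^h=0$, with $m^h$ converging to a constant $m$, and with the stated properties.
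\begin{itemize}
\item[(i)] Let $0<\lambda<\infty$ and $(1-\nu)\lambda^2\tau_0^2>120$. Then $a=(0,\pm\tau_0)$ and $\mu=(0,\mu_2)$ are constant, but $|\mu|<|\nabla f_\lambda(a)|$.
\item[(ii)] Let $\lambda=\infty$ and $\mu_0\ne0$. Then $a=0$, but $\mu=(0,\pm\mu_0)$.
\end{itemize}
\end{theorem}

In case (ii) a flat ribbon carries a nonzero torque. This excludes the law $\mu=\nabla f(a)$ for every density with $0\le f(a)\le C|a|^2$, in particular for the corrected Sadowsky density.

\begin{remark}
The set $\MM_\lambda$ reaches well into the nonlinear range. For isotropic materials with $\nu\geq0$ it contains the torques $\nabla f_\lambda(0,\tau)$ with $(1-\nu)\lambda^2\tau^2<32$ (Lemma~\ref{lm:size}). At the end of this range the cubic part of the torque exceeds half of the linear part. By Theorem~\ref{thm:ex}, the number $32$ cannot be replaced by any number larger than $120$. The optimal bound on $\tau$ is thus located within a factor of two; we do not determine it exactly.
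\end{remark}

\begin{remark}
For a fixed cross-section, Mielke \cite{Mi} classified the equilibria of an infinite prism whose strains are uniformly small. Proposition~\ref{prop:liou} plays a similar role here. It allows the solution to be arbitrarily large, which is essential because \eqref{energy} gives no smallness at the scale of the width.
\end{remark}

The idea we take from \cite{MM08} is that, once the rigidity estimate of \cite{FJM02} has separated rotation from strain, the equilibrium equations make the moments of the stress strongly compact. In \cite{MM08} this is combined with a div-curl argument and with the convexity of $Q_3$. For a ribbon with $\lambda>0$ convexity is lost, since each piece of length $h$ behaves like a von K\'arm\'an plate and can buckle.

We therefore use the compactness of the moments locally. We discard the points where the maximal function of the energy is large, which replaces the truncation in \cite{MM08}, and blow up at the remaining ones (Step~3). Adapting the arguments of \cite{FJM06} and \cite{MP}, we obtain a solution of the von K\'arm\'an equations on an infinite strip, which carries exactly the limiting moment $\mu$ (Steps~4--6). A Liouville theorem then identifies this solution, and with it the curvature of the limit (Step~7). The Liouville theorem rests on the classical cancellation of the cubic terms in the von K\'arm\'an energy identity (see, e.g., \cite{Ci}) and on a growth argument in the manner of Ladyzhenskaya and Solonnikov \cite{LS}.

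\section{Preliminary results}\label{sec:pre}

In this section we study the density $f_\lambda$, define the set $\MM_\lambda$, and derive the equilibrium equations of $J_\lambda$. Throughout, $\lambda<\infty$.

By (h1)--(h3), $\LL F=\LL\sym F$ is symmetric, and $Q_3$ and $Q_2$ are positive definite on symmetric matrices. Let $F_{\rm tan}$ be the upper left $2{\times}2$ block of $\sym F$. The optimality condition in the definition of $Q_2$ gives
\begin{equation}\label{plane}
(\LL F)e_3=0\quad\Longrightarrow\quad \LL F=\LL_2F_{\rm tan}.
\end{equation}
We set $Q_2^*(\sigma):=\LL_2^{-1}\sigma:\sigma$ and $Y_0:=Q_2(e_1\otimes e_1)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{dual}
Q_2^*(e_1\otimes e_1)=1/Y,\qquad \sigma_{11}^2\le Y_0\,Q_2^*(\sigma).
\end{equation}
For $b\in\R^2$ let $A(b):=e_3\otimes b-b\otimes e_3$ and $b^\perp:=(b_2,-b_1,0)$. Then
\begin{equation}\label{alg}
A(b)\xi=b^\perp\times\xi,\qquad R^TR'=A(a)\ \text{ on }\mathcal A,\qquad \mu\cdot b=R^Tm\cdot b^\perp .
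\end{equation}

The kernel of $\GG$ is the Green function of the clamped beam, which is symmetric and nonnegative. Since $\GG1=(1-4x_2^2)^2/384$, the norm of $\GG$ is at most $1/384$ on $L^\infty$ and on $L^1$, hence on $L^2$. Therefore
\begin{equation}\label{384}
\int_I|p''|^2\,dx_2\ge384\int_Ip^2\,dx_2\qquad\text{for all }p\in W^{2,2}_0(I).
\end{equation}

\begin{lemma}\label{lm:f}
Problem \eqref{f} has a unique minimizer $M_a$. If we set
$$
\phi_a:=-\lambda Y\GG(\det M_a),\qquad B_a:=\tfrac1{12}\LL_2M_a-\lambda\phi_a\cof M_a,
$$
then the minimizer is characterized by $(B_a)_{22}=0$. The functions $M_a$, $\phi_a$, $\phi_a''$ are continuous in $(a,x_2)\in\R^2{\times}\bar I$. The density $f_\lambda$ is smooth, and
\begin{equation}\label{gradf}
\nabla f_\lambda(a)=\int_I\big((B_a)_{11},\,2(B_a)_{12}\big)\,dx_2,\qquad
\nabla f_\lambda(a)\cdot a\ge2f_0(a).
\end{equation}
\end{lemma}

\begin{proof}
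The only unknown is $\gamma:=M_{22}$, and $\det M=\kappa\gamma-\tau^2$ is affine in $\gamma$. Hence the functional is quadratic and uniformly convex in $\gamma$, with coefficients polynomial in $a$. Its minimizer is unique and depends smoothly on $a$ in $L^2(I)$.

The derivative of the functional in a direction $N\in L^2(I;\msym)$ is $\int_IB_a:N$. This gives the characterization and the first formula in \eqref{gradf}. The equation $(B_a)_{22}=0$ expresses $\gamma$ linearly in terms of $a$ and $\kappa\phi_a$, and the continuity follows. Finally,
$$
\nabla f_\lambda(a)\cdot a=\int_IB_a:M_a=\int_I\Big(\tfrac1{12}Q_2(M_a)+2\lambda^2Y\det M_a\,\GG(\det M_a)\Big)\ge2f_0(a).\qedhere
$$
\end{proof}

The pairs $(M_a,\phi_a)$ solve the von K\'arm\'an equations on the strip $\Sigma:=\R{\times}I$, as we now explain. Let $\Sigma_k:=(-k,k){\times}I$. The subscript ``loc'' will always mean ``on $\Sigma_k$, or on $\Sigma_k{\times}I$, for every $k$''. A {\em strip solution with moment} $\mu\in\R^2$ is a pair $(M,\phi)$, where $M=\nabla^2v$ and $v,\phi\in W^{2,2}_{\rm loc}$, such that $\phi$ and $\nabla\phi$ vanish on $\partial\Sigma$ and
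\begin{align}
\int_\Sigma\big(\tfrac1{12}\LL_2M-\lambda\phi\cof M\big):\nabla^2w&=\mu\cdot\int_\Sigma\partial_1\nabla w,\label{S1}\\
\int_\Sigma\big(\LL_2^{-1}\cof\nabla^2\phi:\cof\nabla^2\psi+\lambda\psi\det M\big)&=0.\label{S2}
\end{align}
Here $w\in W^{2,2}_{\rm loc}$ is any function whose Hessian has bounded support, and $\psi\in W^{2,2}_0(\Sigma)$ is any function with bounded support. For such $\psi$ and all $v,w\in W^{2,2}_{\rm loc}$, integration by parts and density give
\begin{equation}\label{bracket}
\int_\Sigma\cof\nabla^2\psi:\nabla w\otimes\nabla v=-\int_\Sigma\psi\,\cof\nabla^2v:\nabla^2w .
\end{equation}

\begin{lemma}\label{lm:unif}
The strip solutions independent of $x_1$ are exactly the pairs $(M_a,\phi_a)$, $a\in\R^2$. The moment of $(M_a,\phi_a)$ is $\nabla f_\lambda(a)$.
\end{lemma}

\begin{proof}
A symmetric field $M(x_2)$ is a Hessian if and only if $Me_1$ is a constant $a$. For $\phi=\phi(x_2)$ we have $\cof\nabla^2\phi=\phi''e_1\otimes e_1$. Integrating first in $x_1$ and using \eqref{dual}, we see that \eqref{S2} means $\phi''''=-\lambda Y\det M$.

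Let $B:=\frac1{12}\LL_2M-\lambda\phi\cof M$. A test function $w$ is affine near each end of $\Sigma$, so $b:=\int_\R\partial_1\nabla w\,dx_1$ does not depend on $x_2$. Thus \eqref{S1} reads
$$
b\cdot\int_I(B_{11},2B_{12})\,dx_2+\int_\Sigma B_{22}\,\partial_{22}w=\mu\cdot b .
$$
This holds for all $w$ if and only if $B_{22}=0$ and $\mu=\int_I(B_{11},2B_{12})$. We conclude by Lemma~\ref{lm:f}.
\end{proof}

Let $\CC_\lambda$ be the set of all $a\in\R^2$ such that
\begin{equation}\label{crit}
\tfrac1{12}Q_2(N)-2\lambda\phi_a(x_2)\det N>\frac{\lambda^2Y_0}{3072}\big(\cof M_a(x_2):N\big)^2
\end{equation}
for all $x_2\in\bar I$ and all nonzero $N\in\msym$. We define
$$
\MM_\lambda:=\nabla f_\lambda(\CC_\lambda).
$$
The set $\CC_\lambda$ is open by Lemma~\ref{lm:f}. That $\MM_\lambda$ is open is proved in Proposition~\ref{prop:liou}.

\begin{lemma}\label{lm:size}
The inclusion \eqref{ball} holds. If $W$ is isotropic, then $f_\lambda$ is given by \eqref{AN}. If moreover $\nu\ge0$, then one can take $c_0=\sqrt2\,Y/3$, and
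$$
\CC_\lambda\supset\{a:\ (1-\nu^2)\lambda^2|a|^2<32\}\cup\{(0,\tau):\ (1-\nu)\lambda^2\tau^2<32\}.
$$
\end{lemma}

\begin{proof}
The functions $\lambda M_a$ and $\lambda\phi_a$ depend on $(\lambda,a)$ only through $\lambda a$, and they vanish when $\lambda a=0$. Hence \eqref{crit} holds whenever $\lambda|a|$ is below a constant depending on $\LL$. Given $\mu$, the function $f_\lambda(a)-\mu\cdot a$ has a minimum point $a$, since $f_\lambda\ge f_0$. There $\mu=\nabla f_\lambda(a)$, and $2f_0(a)\le|\mu||a|$ by \eqref{gradf}. Thus $|a|\le C|\mu|$, and \eqref{ball} follows.

In the isotropic case $-1<\nu<\frac12$ and
$$
\tfrac1{12}Q_2(M)=D\big(|M|^2+2\nu\det M\big),\qquad D:=\frac{Y}{12(1-\nu^2)}=\frac{Y_0}{12}.
$$
Put $\omega:=12(1-\nu^2)\lambda^2$ and $\beta:=\nu-\lambda\phi_a/D$. Then $B_a=D(M_a+\beta\cof M_a)$, so that $\gamma=-\beta\kappa$ and $\beta=\nu-\omega\,\GG(\beta\kappa^2+\tau^2)$. It follows that
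$$
\beta=\nu-\omega(\nu\kappa^2+\tau^2)p,\qquad\text{where }\ p=\GG(1-\omega\kappa^2p).
$$
Substitution in \eqref{f} gives \eqref{AN}.

Let $r:=\omega\kappa^2/384$ and $t:=\omega\tau^2/384$. Condition \eqref{crit} becomes
$$
|N|^2+2\beta\det N>\tfrac{\lambda^2}{256}\,(\kappa N_{22}-\beta\kappa N_{11}-2\tau N_{12})^2 .
$$
By the Cauchy--Schwarz inequality it holds if, on $\bar I$,
\begin{equation}\label{critiso}
|\beta|<1,\qquad \frac{1+3\beta^2}{1-\beta^2}\,r+\frac{2t}{1-\beta}<8(1-\nu^2).
\end{equation}
Assume $\nu\ge0$ and $r<1$. The map $p\mapsto\GG(1-\omega\kappa^2p)$ is a contraction of the set $\{0\le p\le1/384\}\subset L^\infty(I)$. Hence $\nu(1-r)-t\le\beta\le\nu$.

Suppose that $r+t<1$. Where $\beta\ge0$, the sum in \eqref{critiso} is at most $\frac73r+4t\le4$. Where $-t\le\beta<0$, it is at most $\frac{1+3t^2}{1+t}+2t\le4$. Since $8(1-\nu^2)\geq6$, \eqref{critiso} holds. If instead $r=0$ and $t<1+\nu$, then $-1<\beta\le\nu$ and the sum is less than $2(1+\nu)/(1-\nu)\le8(1-\nu^2)$. These two cases give the two sets in the statement. Finally, $2f_0(a)\ge Y|a|^2/12$, so $\lambda|\mu|<\sqrt2\,Y/3$ implies $\lambda^2|a|^2<32$.
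\end{proof}

\begin{lemma}\label{lm:EL}
Let $(y,R)\in\mathcal A$ and $(n,m)$ satisfy \eqref{bal} and \eqref{law} a.e.\ in $(0,L)$. Then $(y,R)$ is stationary for $J_\lambda$ under variations in $\mathcal A$ which fix $y$ and $R$ at both ends. If $n(L)=m(L)=0$, the variations may be free at $x_1=L$.
\end{lemma}

\begin{proof}
Consider a $C^1$ curve in $\mathcal A$ through $(y,R)$, and denote its derivative by a dot. There is $\theta\in W^{1,2}((0,L);\R^3)$ with $\dot d_i=\theta\times d_i$. Differentiating $R^TR'=A(a)$ we get $R^T\theta'=\dot a^\perp$. By \eqref{law} and \eqref{alg}, $\nabla f_\lambda(a)\cdot\dot a=m\cdot\theta'$. Since $\dot y'=\theta\times d_1$, the balance laws yield
$$
\dot J_\lambda=\int_0^L(m\cdot\theta'+n'\cdot\dot y)\,dx_1=\big[m\cdot\theta+n\cdot\dot y\big]_0^L=0.\qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We pass to subsequences without relabelling. The auxiliary results quoted below are proved in Section~\ref{sec:aux}. Steps~1--3 are carried out also for $\lambda=\infty$, as they are needed for Theorem~\ref{thm:ex}. We set
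$$
\rho^h(x_1):=\frac1{\delta^2}\int_SW(\nabla_hy^h)\,dx_2dx_3,
$$
extended by zero. By \eqref{energy}, $(\rho^h)$ is bounded in $L^1(\R)$.

\step{Step 1. Rotation, strain, and stress.}
Let $P^h(x_1,x_2)\in SO(3)$ be given by Proposition~\ref{prop:rot}. We define the strain $G^h$ and the stress $E^h$ by
$$
\nabla_hy^h=P^h(Id+\delta G^h),\qquad E^h:=\tfrac1\delta DW(Id+\delta G^h)=\tfrac1\delta(P^h)^TDW(\nabla_hy^h).
$$
By \eqref{rot} and Lemma~\ref{lm:lin} we may assume that $P^h\wto R$ in $W^{1,2}$, where $R$ depends only on $x_1$, and that
$$
\tfrac1h\partial_2P^h\wto RZ,\qquad G^h\wto G_0,\qquad E^h\wto E_0=\LL G_0\qquad\text{in }L^2,
$$
where $Z$ is skew-symmetric. The Poincar\'e inequality now gives \eqref{conv}, with $y'=d_1$. Moreover $\bar P^h\to R$ uniformly on $[0,L]$.

The columns of $\nabla_hy^h$ satisfy
\begin{gather*}
\tfrac1h\partial_2(\nabla_hy^he_1)=\partial_1(\nabla_hy^he_2),\qquad
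\tfrac1\delta\partial_3(\nabla_hy^he_1)=\partial_1(\nabla_hy^he_3),\\
\tfrac1\delta\partial_3(\nabla_hy^he_2)=\tfrac1h\partial_2(\nabla_hy^he_3).
\end{gather*}
Since $\delta/h\to0$, passing to the limit in distributions yields
$$
Ze_1=R^TR'e_2,\qquad \partial_3G_0e_1=R^TR'e_3,\qquad \partial_3G_0e_2=Ze_3 .
$$
The first identity gives $d_1\cdot d_2'=0$, so that $(y,R)\in\mathcal A$. It also gives $Z_{31}=\tau$. The other two then show that $\partial_3(G_0)_{\rm tan}e_1=-a$. By \eqref{plane}, the following implication therefore holds for a.e.\ $s\in(0,L)$ and all $\sigma,M\in L^2(I;\msym)$:
\begin{equation}\label{read}
E_0(s,x_2,x_3)=\sigma(x_2)-x_3\LL_2M(x_2)\ \text{ on }S\quad\Longrightarrow\quad Me_1=a(s).
\end{equation}

\step{Step 2. Balance of forces and moments.}
Let $\varphi\in C^\infty_c((0,L);\R^3)$. We use $\varphi$ and $\varphi\times y^h$ as test functions in \eqref{EL}. As $DW(F)F^T$ is symmetric by (h1), we obtain
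$$
\int_0^Ln^h\cdot\varphi'=\int_0^Lg\cdot\varphi,\qquad
\int_0^L(m^h+\bar y^h\times n^h)\cdot\varphi'=\int_0^L(\bar y^h\times g)\cdot\varphi .
$$
Hence
\begin{equation}\label{balh}
(n^h)'+g=0,\qquad (m^h)'+(\bar y^h)'\times n^h=0 .
\end{equation}
Since $(\bar y^h)'\to d_1$ in $L^2$, it follows that
\begin{equation}\label{Lam}
\|n^h\|_{W^{1,2}}+\|m^h\|_{W^{1,2}}\le C\Lambda_h,\qquad \Lambda_h:=1+|n^h(0)|+|m^h(0)|.
\end{equation}
If the end $x_1=L$ is free, then $\varphi$ need not vanish there. In that case $n^h(L)=m^h(L)=0$, and $\Lambda_h$ is bounded.

\step{Step 3. Blow-up at the scale of the width.}
For $K>0$ let
$$
X^h_K:=\Big\{s\in(0,L):\ \int_{s-r}^{s+r}\rho^h\,dx_1\le Kr\ \text{ for all }r>0\Big\}.
$$
By the weak $L^1$ estimate for the maximal function,
\begin{equation}\label{max}
|(0,L)\setminus X^h_K|\le C/K .
\end{equation}
We call $(s_h)$ a {\em good sequence} if $s_h\in X_K^h$ for a fixed $K$ and $s_h\to s\in(0,L)$. Fix such a sequence. For a function $q$ on $\Omega$ we write $\check q(x):=q(s_h+hx_1,x_2,x_3)$, and we set $\nabla_\eps:=(\partial_1|\partial_2|\frac1\eps\partial_3)$. For every $k\geq1$ and small $h$, estimate \eqref{rot} gives
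\begin{equation}\label{loc}
\int_{\Sigma_k\times I}|\check G^h|^2+\frac1{h^2}\int_{\Sigma_k}|\nabla\check P^h|^2\le CKk .
\end{equation}

Let $R_h$ be the rotation closest to the mean of $\check P^h$ over $\Sigma_1$. Then $R_h\to R(s)$. Define $\Theta^h$ by $R_h^T\check P^h=Id+h\Theta^h$. The mean of $\Theta^h$ over $\Sigma_1$ is symmetric, by polar decomposition. By \eqref{loc} and the Poincar\'e inequality, we may assume that $\Theta^h\wto\Theta$ in $W^{1,2}_{\rm loc}$ and $\check G^h\wto G$ in $L^2_{\rm loc}$. Since $Id+h\Theta^h$ is a rotation,
\begin{equation}\label{symT}
\sym\Theta^h=-\tfrac h2(\Theta^h)^T\Theta^h .
\end{equation}
Thus $\Theta$ is skew-symmetric and has mean zero on $\Sigma_1$.

We introduce the rescaled deformation and displacement
$$
z^h:=\tfrac1hR_h^T\check y^h-c_h,\qquad u^h:=\tfrac1h\big(z^h-(x_1,x_2,\eps x_3)\big),
$$
where $c_h$ is chosen so that $u^h$ has mean zero on $\Sigma_1{\times}I$. Then
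\begin{equation}\label{Fh}
F^h:=\nabla_\eps z^h=(Id+h\Theta^h)(Id+\delta\check G^h)=Id+h\nabla_\eps u^h .
\end{equation}
Hence $\nabla_\eps u^h\to\Theta$ strongly in $L^2_{\rm loc}$, and $u^h$ converges in $W^{1,2}_{\rm loc}$ to a map $u(x_1,x_2)$. The gradient of $(u_1,u_2)$ is skew-symmetric, hence constant. By our normalizations, $u_1=u_2=0$. With $v:=u_3$ we have therefore
\begin{equation}\label{uv}
u^h\to ve_3,\qquad \nabla_\eps u^h\to\Theta=A(\nabla v)\qquad\text{strongly in }L^2_{\rm loc}.
\end{equation}
In particular $v\in W^{2,2}_{\rm loc}$. We put $M:=\nabla^2v$.

For $\alpha=1,2$ we have $\frac1\delta\partial_3(F^he_\alpha)=\partial_\alpha(\nabla_\eps u^he_3)$. In the limit this gives $\partial_3Ge_\alpha=-Me_\alpha$. Thus, for some $\eta=\eta(x_1,x_2)\in\msym$,
\begin{equation}\label{Gtan}
G_{\rm tan}=\eta-x_3M,\qquad \int_{\Sigma_k}(|\eta|^2+|M|^2)\le CKk .
\end{equation}
By \eqref{symT} and \eqref{Fh},
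$$
(F^h-Id)_{\rm tan}=-\tfrac{h^2}2\big((\Theta^h)^T\Theta^h\big)_{\rm tan}+\delta\big((Id+h\Theta^h)\check G^h\big)_{\rm tan}.
$$
The left-hand side is a symmetrized gradient in $(x_1,x_2)$. It is therefore orthogonal to $\cof\nabla^2\psi$ for every $\psi\in C_c^\infty(\Sigma)$. We divide by $\delta$ if $\lambda<\infty$, and by $h^2$ if $\lambda=\infty$. Using $(\Theta^T\Theta)_{\rm tan}=\nabla v\otimes\nabla v$ and \eqref{bracket}, we find
\begin{gather}
\int_\Sigma\big(\eta:\cof\nabla^2\psi+\lambda\psi\det M\big)=0\qquad\text{if }\lambda<\infty,\label{gauss}\\
\det M=0\qquad\text{if }\lambda=\infty.\label{gaussinf}
\end{gather}

\step{Step 4. The equilibrium equations after blow-up.}
From now on $\lambda<\infty$. Let $T^h:=\frac1\delta DW(F^h)=(Id+h\Theta^h)\check E^h$. By Lemma~\ref{lm:lin}, both $T^h$ and $\check E^h$ converge to $E:=\LL G$ weakly in $L^2_{\rm loc}$. The resultants take the form
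\begin{equation}\label{res}
R_h^T\check n^h=\frac1\delta\int_ST^he_1\,dx_2dx_3,\qquad
R_h^T\check m^h=\frac1\eps\int_S(z^h-\bar z^h)\times T^he_1\,dx_2dx_3 .
\end{equation}
Let $\Psi$ be smooth on $\bar\Sigma{\times}\bar I$ with bounded support. For small $h$, equation \eqref{EL} gives
\begin{equation}\label{ELb}
\Big|\int_{\Sigma\times I}T^h:\nabla_\eps\Psi\Big|=\delta h\,\Big|\int_{\Sigma\times I}R_h^T\check g\cdot\Psi\Big|\le\delta\|g\|_{L^1}\|\Psi\|_{L^\infty}.
\end{equation}
Multiplying by $\eps$, we get $\int Ee_3\cdot\partial_3\Psi=0$ for all $\Psi$, that is, $Ee_3=0$. By \eqref{plane} and \eqref{Gtan},
\begin{equation}\label{E}
E=\sigma-x_3\LL_2M,\qquad \sigma:=\LL_2\eta .
\end{equation}
Test functions independent of $x_3$ show that
\begin{equation}\label{div}
\int_\Sigma\sigma:\nabla\varphi=0\qquad\text{for all }\varphi\in C^\infty_c(\R^2;\R^2).
\end{equation}

Next let $w\in C^\infty(\bar\Sigma)$ vanish for $x_1\le-k$ and equal $c+b_1x_1+b_2x_2$ for $x_1\ge k$. Let $\zeta(x_1)$ be smooth, equal to $1$ for $x_1\le k$ and to $0$ for $x_1\ge k+1$. We apply \eqref{ELb} to $\zeta\Psi$, where
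$$
\Psi:=\tfrac1\eps we_3-x_3\nabla w,\qquad \nabla_\eps\Psi=\tfrac1\eps A(\nabla w)-x_3\nabla^2w .
$$
The right-hand side of \eqref{ELb} is then $O(h)$. Since $T^h(F^h)^T$ is symmetric, $T^h:A(\nabla w)F^h=0$. By \eqref{Fh} and $h/\eps=\lambda_h$, this means
$$
\tfrac1\eps T^h:A(\nabla w)=-\lambda_h\,T^h:A(\nabla w)\nabla_\eps u^h .
$$
On the support of $\zeta'$ we use $z^h-\bar z^h=x_2e_2+\eps x_3e_3+h(u^h-\bar u^h)$ to write
$$
\Psi=\tfrac1\eps(c+b_1x_1)e_3+\tfrac1\eps\,b^\perp\times(z^h-\bar z^h)-\lambda_hA(b)(u^h-\bar u^h).
$$
Together with \eqref{res}, these identities give
\begin{multline}\label{key}
-\int_\R\zeta'\big(b^\perp\cdot R_h^T\check m^h+h(c+b_1x_1)\,e_3\cdot R_h^T\check n^h\big)\,dx_1\\
=-\int_{\Sigma\times I}\zeta\,T^h:\big(x_3\nabla^2w+\lambda_hA(\nabla w)\nabla_\eps u^h\big)\\
-\lambda_h\int_{\Sigma\times I}\zeta'\,T^he_1\cdot A(b)(u^h-\bar u^h)+O(h).
\end{multline}
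On the right, $T^h$ is multiplied by strongly convergent factors. We have $A(b)e_3=-b$ and
$$
A(\nabla w)A(\nabla v)=-\nabla w\otimes\nabla v-(\nabla w\cdot\nabla v)\,e_3\otimes e_3 .
$$
Hence, by \eqref{uv} and \eqref{E}, the right-hand side of \eqref{key} converges to
\begin{equation}\label{keylim}
\int_\Sigma\Big(\tfrac1{12}\LL_2M:\nabla^2w+\lambda\zeta\,\sigma:\nabla w\otimes\nabla v+\lambda\zeta'(v-\bar v)\,\sigma e_1\cdot b\Big).
\end{equation}
No bound on the resultants has been used so far.

\step{Step 5. Compactness of the resultants.}
Suppose that $\Lambda_h\to\infty$ along a subsequence. By \eqref{balh} and \eqref{Lam}, we may assume that $(n^h,m^h)/\Lambda_h$ converges uniformly to a pair $(\hat n,\hat m)\not\equiv0$, with $\hat n$ constant and $\hat m'=\hat n\times d_1$. Dividing \eqref{key} by $\Lambda_h$, we get $b^\perp\cdot R^T(s)\hat m(s)=0$ for all $b$. By \eqref{max}, every compact subinterval of $(0,L)$ of positive length contains the limit $s$ of a good subsequence. By continuity,
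\begin{equation}\label{abn}
\hat m\cdot d_1=\hat m\cdot d_2=0\qquad\text{in }(0,L).
\end{equation}

We claim that $\kappa=0$ a.e. Since $d_1'=\kappa d_3$, differentiating the first identity in \eqref{abn} gives $\kappa\,\hat m\cdot d_3=0$. Thus $\hat m=0$ a.e.\ on $\{\kappa\ne0\}$. As $\hat m\in W^{2,2}$, the derivatives $\hat m'=\hat n\times d_1$ and $\hat m''=\kappa\,\hat n\times d_3$ also vanish a.e.\ on this set. If the set had positive measure, we would get $\hat n=0$ and then $\hat m\equiv0$, a contradiction. So the claim holds and $y$ is a straight segment.

In view of Step~2, $\Lambda_h$ is therefore bounded under each of the three assumptions of the theorem. By \eqref{Lam} and \eqref{balh}, a subsequence of $(n^h,m^h)$ converges uniformly to a solution $(n,m)$ of \eqref{bal}. The function $\mu$ defined in \eqref{law} is continuous.

\step{Step 6. Blow-up limits are strip solutions with moment $\mu(s)$.}
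We return to an arbitrary good sequence. We multiply the two identities in \eqref{res} by $\delta$ and $\eps$, respectively. Since the resultants are bounded and $z^h-\bar z^h\to x_2e_2$ in $L^2_{\rm loc}$, we obtain
\begin{equation}\label{zero}
\int_I\sigma e_1\,dx_2=0,\qquad\int_Ix_2\,\sigma_{11}\,dx_2=0\qquad\text{for a.e.\ }x_1 .
\end{equation}
By \eqref{div}, the extension of $\sigma$ by zero is symmetric and divergence free in $\R^2$. It thus equals $\cof\nabla^2\phi$ for an Airy function $\phi$, locally of class $W^{2,2}$, which we normalize to vanish for $x_2<-\frac12$. As $\partial_{22}\phi=\sigma_{11}$, \eqref{zero} shows that $\phi$ also vanishes for $x_2>\frac12$. Hence $\phi$ and $\nabla\phi$ vanish on $\partial\Sigma$. Equation \eqref{S2} follows from \eqref{gauss} by density.

By \eqref{alg}, the left-hand side of \eqref{key} tends to $\mu(s)\cdot b$, and $b=\int_\Sigma\partial_1\nabla w$. In \eqref{keylim} the term with $\bar v$ vanishes by \eqref{zero}. The terms containing $\lambda$ therefore add up to
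$$
\lambda\int_\Sigma\cof\nabla^2\phi:\nabla w\otimes\nabla(\zeta v)=-\lambda\int_\Sigma\phi\,\cof M:\nabla^2w .
$$
Here we applied \eqref{bracket} after cutting off $\phi$ outside $\Sigma_{k+1}$, and used that $\zeta=1$ where $\nabla^2w\neq0$. This proves \eqref{S1}, with moment $\mu(s)$, for the functions $w$ of Step~4. The general case follows by subtracting an affine function and by density, since $\phi$ is locally bounded.

\step{Step 7. Identification of the constitutive law.}
Let $U:=\{s\in(0,L):\mu(s)\in\MM_\lambda\}$. By Proposition~\ref{prop:liou}, $U$ is open and there is a continuous map $a_*:U\to\CC_\lambda$ with $\nabla f_\lambda(a_*)=\mu$. For $s\in U$ we set
$$
E_*(s,x_2,x_3):=\phi_{a_*(s)}''(x_2)\,e_1\otimes e_1-x_3\LL_2M_{a_*(s)}(x_2).
$$
Consider a good sequence with limit $s\in U$. By Step~6, \eqref{Gtan}, and Proposition~\ref{prop:liou}, its blow-up limit is $(M_{a_*(s)},\phi_{a_*(s)})$. Hence, by \eqref{E},
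\begin{equation}\label{ident}
\check E^h\wto E_*(s,\cdot)\qquad\text{in }L^2_{\rm loc}.
\end{equation}

Fix a compact interval $V\subset U$ and $\vartheta\in L^2(S;\mthree)$, and define on $V$
$$
q^h(s):=\int_0^1\!\!\int_SE^h(s+ht,\cdot):\vartheta\,dx_2dx_3\,dt,\qquad
q_*(s):=\int_SE_*(s,\cdot):\vartheta\,dx_2dx_3 .
$$
For every $K$ we have $\sup_{V\cap X_K^h}|q^h-q_*|\to0$. Indeed, $q_*$ is continuous, so otherwise we could find a good subsequence violating \eqref{ident}. By \eqref{max}, $q^h\to q_*$ in measure on $V$. On the other hand, $q^h\wto\int_SE_0:\vartheta$ in $L^2(V)$. It follows that $E_0=E_*$ a.e.\ in $U{\times}S$. Now \eqref{read} gives $a=a_*$ a.e.\ in $U$, which is assertion (i).

\step{Step 8. The case of compact stresses.}
Under the assumption of (ii), $E^h\to E_0$ strongly in $L^1(\Omega;\mthree)$. We extend these functions by zero. By the continuity of translations in $L^1$,
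$$
\int_0^L\!\!\int_{-k}^k\|E^h(s+ht,\cdot)-E_0(s,\cdot)\|_{L^1(S)}\,dt\,ds\to0\qquad\text{for every }k.
$$
Along a subsequence, the inner integral tends to zero for a.e.\ $s$ and all $k$. By \eqref{max} and Fatou's lemma, for a.e.\ $s$ there is $K$ such that $s\in X_K^h$ for infinitely many $h$.

At such a point we blow up with $s_h=s$ and obtain $\sigma-x_3\LL_2M=E_0(s,\cdot)$. Thus $M$ and $\sigma$ are independent of $x_1$. So is $\phi$, which is determined by $\partial_{22}\phi=\sigma_{11}$ and its boundary values. By \eqref{read}, $Me_1=a(s)$. Step~6 and Lemma~\ref{lm:unif} give $\mu(s)=\nabla f_\lambda(a(s))$, and the theorem is proved.
\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $y(0)=0$ by \eqref{conv}, and $R(0)=Id$ by Proposition~\ref{prop:rot}. By Step~2, $n(L)=m(L)=0$. Hence \eqref{bal} gives $|\mu|\le|m|\le L\|g\|_{L^1}$. The conclusion follows from \eqref{ball}, Theorem~\ref{thm:main}(i), and Lemma~\ref{lm:EL}.
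\end{proof}

\section{Proof of Theorem~\ref{thm:ex}}

Both families are obtained by minimization under a symmetry constraint. Let $H:={\rm diag}(1,-1,-1)$, so that $W(FH)=W(F)$ by isotropy. Since $W$ is quasiconvex and $0\le W\le C(1+|F|^2)$, the elastic energy is sequentially weakly lower semicontinuous in $W^{1,2}$ (see \cite{Da}).

\step{Step 1. A periodically wrinkled ribbon.}
Let $\lambda$ and $\tau_0$ be as in (i), and let $D=Y/(12(1-\nu^2))$. By \eqref{AN}, the assumption on $\tau_0$ says that $2D\tau_0^2<f_\lambda(0,\tau_0)$. We can therefore choose a large integer $\ell$ and $\theta\in C^\infty(\R)$, with $\theta=0$ on $(-\infty,1]$ and $\theta=\ell\tau_0$ on $[\ell-1,\infty)$, such that
\begin{equation}\label{gap}
e_*:=\frac{2D}{\ell}\int_\R|\theta'|^2<f_\lambda(0,\tau_0).
\end{equation}

With $b:=(1,1)$, let
$$
P:=\exp\big(h\,\theta(x_1+x_2)A(b)\big),\qquad N:=\theta'(x_1+x_2)\,b\otimes b .
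$$
Since $\partial_2Pe_1=\partial_1Pe_2$, there is a map $\xi$ with $\nabla\xi=(Pe_1|Pe_2)$. Let $c(N)$ be the minimizer in the definition of $Q_2(N)$, which is linear in $N$. On the cell $\Omega_\ell:=(0,\ell){\times}S$ the deformation
$$
z:=\xi+\eps x_3Pe_3-\tfrac12\eps\delta x_3^2\,Pc(N)
$$
satisfies $P^T\nabla_\eps z=Id-\delta x_3(N+c(N)\otimes e_3)+O(\eps\delta)$. Hence
\begin{equation}\label{comp}
\frac1{\delta^2}\int_{\Omega_\ell}W(\nabla_\eps z)\,dx\to\frac1{24}\int_{(0,\ell)\times I}Q_2(N)=\ell e_* .
\end{equation}
Moreover, $\nabla_\eps z=Id$ near $x_1=0$ and $\nabla_\eps z=\exp(h\ell\tau_0A(b))$ near $x_1=\ell$.

Put $O_h:=\exp(h\ell\tau_0A(b))H$ and $\pi(x):=Hx+\ell e_1$. Since $HA(b)H=A(-1,1)$,
\begin{equation}\label{mono}
O_h\to H,\qquad O_h^2=Id+2\ell h\,A(0,\tau_0)+O(h^2).
\end{equation}
Let $\mathcal Z_h$ be the linear space of all maps $z\in W^{1,2}_{\rm loc}(\R{\times}S;\R^3)$ with
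\begin{equation}\label{equiv}
(\nabla_\eps z)\circ\pi=O_h(\nabla_\eps z)H .
\end{equation}
The deformation just constructed extends to an element of $\mathcal Z_h$. Let $z_h$ minimize $\int_{\Omega_\ell}W(\nabla_\eps z)$ on $\mathcal Z_h$. We define $y^h(x):=hz_h(x_1/h,x_2,x_3)$ and subtract its mean over $\Omega$. The corresponding density $\rho^h$ is $\ell h$-periodic in $(0,L)$, and by \eqref{comp} its mean over a period is at most $e_*+o(1)$. In particular, \eqref{energy} holds.

Let $\nabla\psi\in L^2$ have bounded support in $\R{\times}S$. The locally finite sum $\sum_{j\in\mathbb Z}O_h^{-j}\nabla_\eps(\psi\circ\pi^j)$ is the scaled gradient of an element of $\mathcal Z_h$. Using it as a variation and unfolding the sum by \eqref{equiv}, we get
$$
\int_{\R\times S}DW(\nabla_\eps z_h):\nabla_\eps\psi=0 .
$$
Thus $y^h$ is an equilibrium, and the choice $\psi=\psi(x_1)$ shows that $n^h=0$. By \eqref{balh}, $m^h$ is constant. By \eqref{equiv}, $O_hm^h=m^h$.

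\step{Step 2. Failure of the constitutive law.}
Passing to the limit in \eqref{equiv} gives $R=HRH$, so that $d_1\equiv\pm e_1$. Iterating \eqref{equiv} an even number of times and using \eqref{mono}, we get $R(s+t)=\exp(tA(0,\tau_0))R(s)$. Hence
$$
A(a)=R^TA(0,\tau_0)R,\qquad a\equiv(0,\pm\tau_0).
$$
Every limit of $m^h/\Lambda_h$ is fixed by $H$, hence parallel to $d_1$. By \eqref{abn}, $(m^h)$ must be bounded. A subsequence converges to a multiple of $d_1$, so $\mu=(0,\mu_2)$ is constant.

Let $(M,\phi)$ be the blow-up limit along a good sequence. By \eqref{equiv} we have $F^h(x+2\ell e_1)=R_h^TO_h^2R_hF^h(x)$. Then \eqref{uv} and \eqref{mono} give $\nabla v(x_1+2\ell,x_2)-\nabla v(x_1,x_2)=2\ell a$. Consequently, if $k$ is a multiple of $\ell$,
$$
\int_{\Sigma_k}Me_1=2k\,a,\qquad \int_{\Sigma_k}\tfrac1{24}Q_2(M)\ge2k\,f_0(a),
$$
the second relation by Jensen's inequality. By Lemma~\ref{lm:lin} and \eqref{Gtan}, the integral of $\frac1{24}Q_2(M)+\frac12Q_2(\eta)$ over any piece of $\Sigma$ of length $\ell$ is at most $\ell e_*$.

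We now apply Lemma~\ref{lm:id} with the zero solution as the reference state. The numbers $\Delta_k$ are bounded, so
$$
2k\,\mu\cdot a+O(1)=\int_{\Sigma_k}\big(\tfrac1{12}Q_2(M)+2Q_2(\eta)\big)\le2k\big(4e_*-2f_0(a)\big).
$$
Letting $k\to\infty$ and using \eqref{gap}, we conclude that
$$
0\le\mu\cdot a<4f_\lambda(a)-2f_0(a)=\nabla f_\lambda(a)\cdot a .
$$
The last equality holds because $f_\lambda-f_0$ is a multiple of $\tau^4$ on the axis $\kappa=0$. This proves (i).

\step{Step 3. Helicoids in the wide regime.}
Let $\lambda=\infty$. We consider the deformations
$$
y(x)=\alpha x_1e_1+\exp(x_1A(0,\tau))\,\xi(x_2,x_3),
$$
where $\alpha\in\R$, $|\tau|\le1$, and $\xi\in W^{1,2}(S;\R^3)$ satisfies $\xi(-x_2,-x_3)=H\xi(x_2,x_3)$. Their gradient is $\nabla_hy=\exp(x_1A(0,\tau))F$, with
$$
F:=\big(\alpha e_1+\tau e_1\times\xi\,|\,\tfrac1h\partial_2\xi\,|\,\tfrac1\delta\partial_3\xi\big),\qquad F(-x_2,-x_3)=HF(x_2,x_3)H .
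$$
Let $y^h$, with twist $\tau_h$ and normalized by $\int_S\xi=0$, minimize $\delta^{-2}\int_\Omega W(\nabla_hy)-L\mu_0\tau$ in this class. Comparison with the undeformed state gives \eqref{energy}.

We may assume that $\tau_h\to\tau$. As in Step~2, $d_1\equiv\pm e_1$ and $a\equiv(0,\pm\tau)$. Along a good sequence,
$$
F^h(x+te_1)=R_h^T\exp(thA(0,\tau_h))R_h\,F^h(x)\qquad\text{for all }t.
$$
By \eqref{uv} this gives $Me_1\equiv a$, so that $\det M=-\tau^2$. Hence $\tau=0$ by \eqref{gaussinf}. In particular $a=0$, and $|\tau_h|<1$ for small $h$.

Varying $\xi$, we find
$$
\int_SDW(F):\big(\tau_he_1\times\varphi\,|\,\tfrac1h\partial_2\varphi\,|\,\tfrac1\delta\partial_3\varphi\big)=0
$$
for every $\varphi$ with the symmetry of $\xi$. If $\varphi$ has the opposite symmetry, the integrand is odd. So the identity holds for all $\varphi\in W^{1,2}(S;\R^3)$. Now write a test function in \eqref{EL} as $\exp(x_1A(0,\tau_h))\varphi(x)$. The only additional term is $\int_\Omega DW(F)e_1\cdot\partial_1\varphi$, which vanishes. Hence $y^h$ is an equilibrium.

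The vectors $\int_SDW(F)e_1$ and $\int_S\xi\times DW(F)e_1$ are fixed by $H$, hence parallel to $e_1$. Varying $\alpha$ and $\tau$, we obtain $n^h=0$ and $m^h=\mu_0e_1$. This proves (ii).
\qed

\section{Rigidity and uniqueness on the strip}\label{sec:aux}

This section contains the auxiliary results used above. The first is a localized form of the approximation by rotations in \cite{FJM02,FJM06}. It relies on the rigidity estimate \cite[Theorem~3.1]{FJM02}: for a bounded Lipschitz domain $\mathcal O\subset\R^3$ and all $u\in W^{1,2}(\mathcal O;\R^3)$,
\begin{equation}\label{FJM}
\min_{R\in SO(3)}\int_{\mathcal O}|\nabla u-R|^2\le C(\mathcal O)\int_{\mathcal O}\dist^2(\nabla u,SO(3)).
\end{equation}
The constant is invariant under dilations and uniform over boxes with bounded aspect ratios.

\begin{proposition}\label{prop:rot}
Let $(y^h)$ satisfy \eqref{energy}. For small $h$ there is $P^h\in W^{1,2}((0,L){\times}I;SO(3))$ such that, for all $(s,t)\subset(0,L)$,
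\begin{equation}\label{rot}
\int_{(s,t)\times S}\Big(\frac{|\nabla_hy^h-P^h|^2}{\delta^2}+|\partial_1P^h|^2+\frac{|\partial_2P^h|^2}{h^2}\Big)dx\le C\int_{s-h}^{t+h}\rho^h\,dx_1 .
\end{equation}
If $y^h(0,x_2,x_3)=(0,hx_2,\delta x_3)$, then $|P^h(0,\cdot)-Id|\le C\sqrt h$.
\end{proposition}

\begin{proof}
Let $u$ be the deformation in the unscaled variables. Divide $(0,L){\times}hI$ into congruent rectangles with sides between $\delta$ and $2\delta$. For a vertex $p$, let $\omega_p$ be the union of the rectangles touching $p$, and let $R_p$ be the rotation given by \eqref{FJM} on $\omega_p{\times}\delta I$. By \eqref{energy},
$$
r_p:=\delta^{-3}\int_{\omega_p\times\delta I}W(\nabla u)\le Ch .
$$
If $p$ and $q$ are vertices of the same rectangle, then $|R_p-R_q|^2\le C(r_p+r_q)\le Ch$. The piecewise bilinear interpolant of the $R_p$ is therefore uniformly close to $SO(3)$. Let $P$ be its nearest-point projection onto $SO(3)$. On each rectangle $\omega$,
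$$
\delta^{-3}\int_{\omega\times\delta I}|\nabla u-P|^2+\int_\omega|\nabla P|^2\le C\sum_{p\in\bar\omega}r_p .
$$
We sum over the rectangles meeting $(s,t){\times}hI$, divide by $h$, and rescale. As $4\delta<h$ for small $h$, this gives \eqref{rot}.

Under the boundary condition, let $p$ lie on the clamped end. The Poincar\'e and trace inequalities on $\omega_p{\times}\delta I$ give $|R_pe_j-e_j|^2\le Cr_p$ for $j=2,3$. The same bound follows for $j=1$ by taking the cross product.
\end{proof}

The next lemma is standard (see \cite{FJM02} and \cite[Proposition~4.2]{MM08}).

\begin{lemma}\label{lm:lin}
If $G^h\wto G$ in $L^2$ on a bounded set, then
$$
\tfrac1\delta DW(Id+\delta G^h)\wto\LL G\ \text{ in }L^2,\qquad
\liminf_{h\to0}\frac1{\delta^2}\int W(Id+\delta G^h)\ge\frac12\int Q_3(G).
$$
\end{lemma}

\begin{proof}
By (h2)--(h4), $|DW(Id+F)|\le C|F|$, so the stresses are bounded in $L^2$. The sets $\{|G^h|>\delta^{-1/2}\}$ have vanishing measure and do not affect the weak limits. On their complements both assertions follow from Taylor's formula, together with the convexity of $Q_3$.
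\end{proof}

We turn to the strip. The point of the following identity is that the cubic terms appear only in the error, which is localized at the two ends of $\Sigma_k$.

\begin{lemma}\label{lm:id}
Let $(M,\phi)$ be a strip solution with moment $\mu$, and let $a\in\R^2$. Set $N:=M-M_a$, $\chi:=\phi-\phi_a$, $\tilde\mu:=\mu-\nabla f_\lambda(a)$, and
\begin{gather*}
\mathcal B:=\tfrac1{12}Q_2(N)-2\lambda\phi_a\det N+2Q_2^*(\cof\nabla^2\chi)+\lambda\chi\cof M_a:N,\\
\mathcal E_k:=\int_{\Sigma_k}\big(|N|^2+|\nabla^2\chi|^2\big),\qquad\Delta_k:=\mathcal E_{k+1}-\mathcal E_k .
\end{gather*}
Then, with $C$ depending only on $\LL$, $\lambda$, and $a$, for every integer $k\ge1$
$$
\Big|\int_{\Sigma_k}\mathcal B-\tilde\mu\cdot\int_{\Sigma_k}Ne_1\Big|\le C\big(|\tilde\mu|\Delta_k^{1/2}+\Delta_k+\Delta_k^{3/2}\big).
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:unif} we may subtract the equations for $(M_a,\phi_a)$ from those for $(M,\phi)$:
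\begin{gather}
\int_\Sigma\big(\tfrac1{12}\LL_2N-\lambda\phi_a\cof N-\lambda\chi\cof M_a-\lambda\chi\cof N\big):\nabla^2w=\tilde\mu\cdot\int_\Sigma\partial_1\nabla w,\label{D1}\\
\int_\Sigma\big(\LL_2^{-1}\cof\nabla^2\chi:\cof\nabla^2\psi+\lambda\psi(\cof M_a:N+\det N)\big)=0.\label{D2}
\end{gather}
Write $N=\nabla^2d$, and let $\Sigma^\pm$ be the two unit squares forming $\Sigma_{k+1}\setminus\Sigma_k$. We use the Poincar\'e and Sobolev inequalities on $\Sigma^\pm$ and the boundary conditions of $\chi$. They provide affine functions $l^\pm$ such that
\begin{equation}\label{ends}
\|d-l^\pm\|_{W^{2,2}(\Sigma^\pm)}+\|\chi\|_{W^{2,2}(\Sigma^\pm)}+\|\chi\|_{L^\infty(\Sigma^\pm)}\le C\Delta_k^{1/2}.
\end{equation}
Let $\zeta(x_1)$ be a cut-off function equal to $1$ on $\Sigma_k$ and to $0$ outside $\Sigma_{k+1}$, with $C^2$ norm independent of $k$. We choose
$$
w:=\zeta d+(1-\zeta)l^\pm\ \text{ for }\pm x_1>0,\qquad\psi:=2\zeta\chi,
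$$
and add \eqref{D1} and \eqref{D2}. On $\Sigma_k$ the terms $\mp2\lambda\chi\det N$ cancel, and the integrands on the left add up to $\mathcal B$. By \eqref{ends}, the squares $\Sigma^\pm$ contribute at most $C(\Delta_k+\Delta_k^{3/2})$ on the left and $C|\tilde\mu|\Delta_k^{1/2}$ on the right.
\end{proof}

\begin{proposition}\label{prop:liou}
Let $a\in\CC_\lambda$, and let $(M,\phi)$ be a strip solution with moment $\nabla f_\lambda(a)$ such that
$$
\sup_{k\ge1}\frac1k\int_{\Sigma_k}\big(|M|^2+|\nabla^2\phi|^2\big)<\infty .
$$
Then $(M,\phi)=(M_a,\phi_a)$. Moreover, $\MM_\lambda$ is open and $\nabla f_\lambda:\CC_\lambda\to\MM_\lambda$ is a homeomorphism.
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{lm:id} and put $X:=\cof M_a:N$. By \eqref{crit} and compactness, there are $t\in(0,1)$ and $c>0$ such that
$$
\tfrac1{12}Q_2(N)-2\lambda\phi_a\det N-\frac{\lambda^2Y_0}{3072\,t}X^2\ge c|N|^2 .
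$$
By \eqref{dual} and \eqref{384}, for a.e.\ $x_1$,
$$
\int_I\big(2t\,Q_2^*(\cof\nabla^2\chi)+\lambda\chi X\big)\ge\int_I\Big(\frac{768\,t}{Y_0}\chi^2+\lambda\chi X\Big)\ge-\frac{\lambda^2Y_0}{3072\,t}\int_IX^2 .
$$
The remaining term $2(1-t)Q_2^*(\cof\nabla^2\chi)$ controls $|\nabla^2\chi|^2$. Hence $\int_{\Sigma_k}\mathcal B\ge c\,\mathcal E_k$, with a smaller $c>0$. Since $\tilde\mu=0$, Lemma~\ref{lm:id} yields
\begin{equation}\label{SV}
\mathcal E_k\le C\big(\Delta_k+\Delta_k^{3/2}\big).
\end{equation}
By assumption $\mathcal E_k\le Ck$, so $\Delta_k$ is bounded along a subsequence. Then \eqref{SV} shows that the nondecreasing sequence $(\mathcal E_k)$ is bounded. It follows that $\Delta_k\to0$, and a second application of \eqref{SV} gives $\mathcal E_k=0$ for all $k$. This proves the first assertion.

Applied to the solutions of Lemma~\ref{lm:unif}, it shows that $\nabla f_\lambda$ is injective on the open set $\CC_\lambda$. The second assertion follows by invariance of domain.
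\end{proof}

Finally, we check that the hypotheses of Theorem~\ref{thm:ex} can be met. The argument for differentiability is in the spirit of \cite{BKK}.

\begin{lemma}\label{lm:qc}
Every isotropic elasticity tensor which is positive definite on symmetric matrices equals $D^2W(Id)$ for some isotropic quasiconvex $W$ satisfying (h1)--(h4).
\end{lemma}

\begin{proof}
Using a cut-off function of $\dist(F,SO(3))$, we interpolate between the St~Venant--Kirchhoff density near $SO(3)$ and $1+|F|^2$ elsewhere. This gives an isotropic density $W_0$ with the prescribed Hessian, which satisfies (h1)--(h3) and has bounded second derivatives. Its quasiconvex envelope is (see \cite{Da})
$$
W(F)=\inf\Big\{\int_{(0,1)^3}W_0(F+\nabla\varphi):\ \varphi\in C_c^\infty((0,1)^3;\R^3)\Big\}.
$$
It has the symmetries of $W_0$, and it satisfies (h2) by \eqref{FJM} and Jensen's inequality. For large $C$, the function $W-C|F|^2$ is an infimum of concave functions, hence concave. As $W$ is separately convex, this concave function has partial derivatives everywhere, so it is $C^1$. Its growth is quadratic, and (h4) follows.

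It remains to show that $W=W_0$ near $Id$. As $F\to Id$ we have, uniformly in $G$,
$$
W_0(F+G)-W_0(F)-DW_0(F):G\ge c\dist^2(Id+G,SO(3))-o(1)|G|^2 .
$$
For $|G|$ below a fixed small constant, this follows from the uniform continuity of $D^2W_0$ near $Id$ and from (h2). For the other $G$ it follows from (h2), since $W_0(F)$ and $DW_0(F)$ tend to zero. We insert $G=\nabla\varphi$ and integrate. By \eqref{FJM} and $\int\nabla\varphi=0$, we have $\int\dist^2(Id+\nabla\varphi,SO(3))\ge c\int|\nabla\varphi|^2$. Therefore $W(F)=W_0(F)$ for $F$ close to $Id$.
\end{proof}

\end{document}
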